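\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\atr}{\mathsf{ATR}_0}
\newcommand{\pica}{\Pi^1_1\textsf{-CA}_0}
\newcommand{\dbi}{\Delta^1_2\textsf{-CA}+\mathsf{BI}}
\newcommand{\kpm}{\mathsf{KPM}}
\newcommand{\n}{\mathbb{N}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\hahn}{k((t^{\q}))}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\err}{\operatorname{Err}}
\newcommand{\res}{{\restriction}}
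\newcommand{\down}{{\downarrow}}

\begin{document}

\title{Fixed points in Hahn fields and the uniform Kruskal theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hahn series, implicit function theorem, ultrametric fixed point theorem, uniform Kruskal theorem, minimal bad sequence, $\Pi^1_1$-comprehension, non-monotone inductive definitions, reverse mathematics}

\begin{abstract}
By work of Freund, Rathjen, Weiermann, and Uftring, the \emph{uniform Kruskal theorem} is equivalent to $\Pi^1_1$-comprehension over~$\rca$. We show that this strength, and much more, is present in two standard tools for solving equations in generalized power series.

Van der Hoeven's \emph{implicit function theorem} is equivalent to the uniform Kruskal theorem over~$\rca$. Its restriction to equations of degree~$d$ in the Hahn field~$\hahn$ is equivalent to Kruskal's theorem for labeled trees with branching at most~$d$.

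Priess-Crampe's \emph{ultrametric fixed point theorem} is known to be provable in~$\rca$ for separable spaces. For the Hahn field, its restriction to maps of Baire class~$n$ is equivalent to the principle of non-monotone $\Pi^0_{n+1}$-inductive definitions. For $n=0$, this is again $\Pi^1_1$-comprehension. Already for $n=1$, the theorem cannot be proved from $\Delta^1_2$-comprehension and full bar induction.
\end{abstract}

\maketitle

\section{Introduction}

Generalized power series are among the oldest applications of well orders and well partial orders. Given a field~$k$ and a partial order~$M$ of exponents, we write~$k[[M]]$ for the set of formal sums
\[
f=\sum_{m\in M}f(m)\,t^m
\]
whose support $\supp f=\{m\mid f(m)\neq0\}$ is a well partial order (cf.~\cite{Hahn,Higman}). For $M=\q$, we obtain the \emph{Hahn field}~$\hahn$ with its valuation $v(f)=\min\supp f$.

When we solve an equation in such series, it is usually clear how each coefficient is determined by the earlier ones. The difficulty is to show that the process ends with a legitimate support. E.g., if $v(\varepsilon)>0$, then the inverse of $1-\varepsilon$ is the solution of $f=1+\varepsilon f$, and Higman's lemma shows that its support is well ordered. Two general results cover equations of this kind:
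\begin{enumerate}[label=\roman*)]
\item The \emph{ultrametric fixed point theorem} of Priess-Crampe (cf.~\cite{PriessCrampe}, see also~\cite{PCR}) states that every strict contraction of a spherically complete ultrametric space has a fixed point. Hahn fields are basic examples of such spaces. Here, a strict contraction is a map~$F$ with $v(F(f)-F(g))>v(f-g)$ for all $f\neq g$.
\item The \emph{implicit function theorem} of van der Hoeven (cf.~\cite{vdH}) solves equations $f=\Phi(f,g)$, where $\Phi$ is a suitable infinite sum of multilinear maps, a so-called \emph{Noetherian operator}. It was developed for differential and functional equations in transseries.
\end{enumerate}

In this article, we determine the strength of both results in the sense of reverse mathematics (see~\cite{SimpsonBook}). Our starting point is the minimal bad sequence argument of Nash-Williams (cf.~\cite{NashWilliams}). This argument uses $\Pi^1_1$-comprehension, whereas its best known application, Kruskal's theorem (cf.~\cite{Kruskal}), is much weaker (cf.~\cite{RW}). Freund, Rathjen, and Weiermann found a statement that does need the full argument. Their \emph{uniform Kruskal theorem} says that the Kruskal fixed point of any normal \textsf{WPO}-dilator is a well partial order. They proved the following with the help of the chain antichain principle, and Uftring removed this assumption:

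\begin{theorem*}[{\cite[Theorem~5.12]{FRW} and \cite[Theorem~1]{Uftring}}]
Over~$\rca$, the uniform Kruskal theorem is equivalent to $\Pi^1_1$-comprehension.
\end{theorem*}

The uniform Kruskal theorem quantifies over a class of functors that was introduced for this purpose. One would like to know whether its strength is also needed for theorems that were formulated with no regard to logic. Our first result shows that it is. Throughout, $k$~is a countable field. Topological notions refer to \emph{coefficientwise} convergence, i.e., we view~$k[[M]]$ as a subspace of the product~$k^M$ of discrete spaces.

\begin{theorem}\label{thm:main}
The system~$\rca$ proves that the following are equivalent for any countable field~$k$:
\begin{enumerate}[label=\alph*)]
\item $\Pi^1_1$-comprehension,
\item the uniform Kruskal theorem,
\item van der Hoeven's implicit function theorem over~$k$,
\item every strictly extensive Noetherian operator on~$\hahn$ has a fixed point,
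\item every continuous strict contraction of~$\hahn$ has a fixed point.
\end{enumerate}
\end{theorem}

Van der Hoeven derived his result from a generalization of Kruskal's theorem. Theorem~\ref{thm:main} shows that he could not have used anything weaker. The correspondence persists in each degree:

\begin{theorem}\label{thm:degree}
For each $d\geq1$, the system~$\rca$ proves that the following are equivalent for any countable field~$k$:
\begin{enumerate}[label=\alph*)]
\item Kruskal's theorem for labeled trees with branching at most~$d$,
\item every strictly extensive Noetherian operator of degree at most~$d$ on~$\hahn$ has a fixed point.
\end{enumerate}
\end{theorem}

Thus, linear equations correspond to Higman's lemma and hence to~$\aca$. Quadratic equations are already out of reach for~$\atr$, by Friedman's result on binary trees with two labels (see~\cite[Section~1]{FRW}).

Statement~e) of Theorem~\ref{thm:main} is only a special case of the ultrametric fixed point theorem. Even our example $f\mapsto1+\varepsilon f$ is discontinuous if $\varepsilon$ has infinite support. Like every Noetherian operator, it has Baire class~$1$. Our third result determines the strength for each finite Baire class.

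\begin{theorem}\label{thm:baire}
For each $n\geq0$, the system~$\rca$ proves that the following are equivalent for any countable field~$k$:
\begin{enumerate}[label=\alph*)]
\item the principle of (non-monotone) $\Pi^0_{n+1}$-inductive definitions,
\item for any partial order~$M$, every strict contraction of~$k[[M]]$ of Baire class~$n$ has a fixed point,
\item every strict contraction of~$\hahn$ of Baire class~$n$ has a fixed point.
\end{enumerate}
\end{theorem}

For a partial order~$M$, a strict contraction is a map for which each coefficient of the value depends only on coefficients of the argument with smaller exponents. Statement~b) can be read as a uniform Kruskal theorem that requires neither functoriality nor monotonicity (see Remark~\ref{rem:ukt}). It takes us far beyond the Big Five:

\begin{corollary}\label{cor:separation}
The fixed point theorem for strict contractions of~$\hahn$ of Baire class~$1$ is provable neither in~$\dbi$ nor in the set theory~$\kpm$ of a recursively Mahlo universe. For no~$n$ does the theorem for class~$n$ imply the one for class~$n+1$ over~$\rca$.
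\end{corollary}

For the field with two elements, there is a particularly short formulation:

\begin{corollary}\label{cor:isometry}
Over~$\rca$, the statement that every continuous isometry from $\mathbb F_2((t^{\q}))$ into itself is surjective is equivalent to $\Pi^1_1$-comprehension. For isometries of Baire class~$n$, it is equivalent to the principle of $\Pi^0_{n+1}$-inductive definitions.
\end{corollary}

The closest earlier work is due to Fern\'andez-Duque, Shafer, Towsner, and Yokoyama. They proved the ultrametric fixed point theorem in~$\rca$ for complete \emph{separable} spaces (cf.~\cite[Theorem~4.1]{FSTY}). The valuation metric on~$\hahn$ is not separable, so their result does not apply to it. They also showed that Caristi's fixed point theorem stays strictly below~$\pica$, even for arbitrary Borel functions. The inductive definitions in Theorem~\ref{thm:baire} were analyzed by Richter and Aczel (cf.~\cite{RA}), and Arai used them in the ordinal analysis of $\Pi_N$-reflection (cf.~\cite{Arai}).

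Several of our ingredients are known. The implication from~a) to~c) in Theorem~\ref{thm:main} is essentially a formalization of van der Hoeven's proof. The reversal for~d) rests on Freund's Bachmann-Howard principle (cf.~\cite{FreundEquivalence,FreundComputable}), and Theorem~\ref{thm:degree} also uses the classical method of reification. The reversal for Theorem~\ref{thm:baire} is a direct construction that needs no ordinal analysis.

We proceed as follows: In Section~\ref{sec:aca}, we obtain arithmetical comprehension from a linear equation. Sections~\ref{sec:noetherian} and~\ref{sec:degree} treat Noetherian operators of arbitrary and of bounded degree. In Section~\ref{sec:upper}, we construct fixed points of contractions. Section~\ref{sec:lower} contains the matching reversal and completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:baire}. The corollaries are derived in Section~\ref{sec:cor}.

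\section{Preliminaries}

All orders are countable. A sequence $(x_i)_{i\in\n}$ in a partial order is \emph{bad} if there are no $i<j$ with $x_i\leq x_j$, and the same word is used for finite sequences. A \emph{well partial order} has no infinite bad sequence. A \emph{quasi embedding} is a map that reflects the order. For partial orders, $X+Y$ denotes the disjoint union with incomparable summands and $X\times Y$ carries the componentwise order. In~$\aca$, both operations preserve well partial orders.

An element of $k[[M]]$ is coded by the graph of a function $f\colon M\to k$ whose support is a well partial order.

\begin{definition}\label{def:contraction}
A map $F\colon k[[M]]\to k[[M]]$ of \emph{(Baire) class~$n$} is given by a $\Sigma^0_{n+1}$-formula $\varphi(f,m,c)$, possibly with further parameters, such that for each $f\in k[[M]]$ there is a series $F(f)\in k[[M]]$ with graph $\{(m,c)\mid\varphi(f,m,c)\}$. Maps of class~$0$ are called \emph{continuous}.

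We call $F$ a \emph{(strict) contraction} if $F(f)(m)=F(g)(m)$ holds whenever $f$ and $g$ agree on $\{x\in M\mid x<m\}$.
\end{definition}

The first condition says that preimages of open sets are $\boldsymbol\Sigma^0_{n+1}$, which is the usual description of the Baire classes. For $M=\q$, the second condition is equivalent to the inequality from the introduction.

\begin{definition}\label{def:operator}
Let $P$ and $M$ be partial orders. An \emph{operator}~$\Phi$ from $P$ to~$M$ consists of a set of \emph{terms}~$e$, each of which has a \emph{coefficient} $c_e\in k$, a finite list of \emph{inputs} $e_1,\dots,e_{|e|}\in P$, and an \emph{output} $e^+\in M$. It acts by
\[
\Phi(f):=\sum_e c_e\,f(e_1)\cdots f(e_{|e|})\,t^{e^+}.
\]
\begin{enumerate}[label=\roman*)]
\item It is \emph{Noetherian} if for any well partial order $A\subseteq P$ and any sequence $(e(i))_{i\in\n}$ of distinct terms with inputs in~$A$, there are $i<j$ with $e(i)^+<e(j)^+$.
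\item It has \emph{degree at most~$d$} if $|e|\leq d$ holds for all terms~$e$.
\item For $P=M+N$, it is \emph{strictly extensive} if $e_j<e^+$ holds for all terms~$e$ and all inputs $e_j$ that lie in~$M$.
\end{enumerate}
For $P=M$, i.e.~$N=\emptyset$, we speak of an operator \emph{on} $k[[M]]$.
\end{definition}

If $\Phi$ is Noetherian, then each coefficient of $\Phi(f)$ is a finite sum, so that the equation $f=\Phi(f)$ makes sense in~$\rca$. In~$\aca$, condition~i) is the usual notion of summability: the outputs of the terms with inputs in~$A$ form a well partial order, and each of them occurs finitely often. In particular, $\aca$ proves that $\Phi(f)$ exists as an element of~$k[[M]]$.

Van der Hoeven writes the order on monomials in the opposite direction and presents an operator as a sum of strongly multilinear maps. Our terms are the matrix entries of these maps. We identify $k[[M+N]]$ with $k[[M]]\times k[[N]]$ and state the main result of~\cite{vdH} as follows:

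\begin{theorem*}[Implicit function theorem]
For any strictly extensive Noetherian operator~$\Phi$ from $M+N$ to~$M$, there is a Noetherian operator~$\Psi$ from $N$ to~$M$ with the following property: For each $g\in k[[N]]$, the series $\Psi(g)$ exists and is the unique $f\in k[[M]]$ with $f=\Phi(f,g)$.
\end{theorem*}

Next, we fix the principle that occurs in Theorem~\ref{thm:baire}.

\begin{definition}\label{def:id}
For a formula $\theta(i,X)$, we write $\Theta(X):=X\cup\{i\in\n\mid\theta(i,X)\}$. An \emph{iteration} of~$\Theta$ is a family $(I_\beta)_{\beta\in\alpha}$, indexed by a well order~$\alpha$, that satisfies $I_\beta=\Theta(\bigcup_{\gamma<\beta}I_\gamma)$ for all~$\beta$. It is \emph{closed} if its union~$I$ satisfies $\Theta(I)=I$.

The \emph{principle of $\Pi^0_{n+1}$-inductive definitions} consists of arithmetical comprehension and the assertion that $\Theta$ has a closed iteration for each $\Pi^0_{n+1}$-formula~$\theta$, possibly with parameters.
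\end{definition}

Finally, recall that a \emph{dilator} is an endofunctor~$D$ on linear orders that preserves well orders and comes with natural finite supports $\supp(\sigma)\subseteq Z$ for $\sigma\in D(Z)$. If $\supp(\sigma)$ is contained in $A\subseteq Z$, then $\sigma$ lies in the image of $D(A)$. In~$\rca$, Freund constructs a linear order $Y=\vartheta(D)$ of finite terms and a bijection $\vartheta\colon D(Y)\to Y$ such that the following holds for all $\sigma,\tau\in D(Y)$:
\begin{enumerate}[label=($\vartheta$\arabic*)]
\item Each $y\in\supp(\sigma)$ is a proper subterm of $\vartheta(\sigma)$ and satisfies $y<\vartheta(\sigma)$.
\item If we have $\sigma<\tau$ and $y<\vartheta(\tau)$ for all $y\in\supp(\sigma)$, then $\vartheta(\sigma)<\vartheta(\tau)$.
\end{enumerate}

\begin{theorem}[{\cite{FreundEquivalence,FreundComputable}}]\label{thm:bh}
Over~$\rca$, $\Pi^1_1$-comprehension is equivalent to the statement that $\vartheta(D)$ is a well order for every dilator~$D$.
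\end{theorem}

\section{A linear equation for arithmetical comprehension}\label{sec:aca}

The next lemma allows us to carry out all later reversals in~$\aca$.

\begin{lemma}\label{lem:aca}
The system~$\rca$ proves that arithmetical comprehension follows from each of Theorem~\ref{thm:main}~e) and Theorem~\ref{thm:degree}~b) for $d=1$.
\end{lemma}
\begin{proof}
Let $g\colon\n\to\n$ be injective. By \cite[Lemma~III.1.3]{SimpsonBook}, it suffices to show that its range exists. Put $x(j,s):=j+2^{-s}$ for $j,s\in\n$ and consider the operator
\[
\Phi(f):=\sum_{s}t^{x(g(s),s)}+\sum_{j,s}f(x(j,s+1))\,t^{x(j,s)}.
\]
It is strictly extensive and has degree~$1$. Assume that some sequence of distinct terms has weakly descending outputs and inputs in a well order~$A$. We may assume that all of them belong to the same one of the two sums. Then, their outputs descend strictly. For the first sum, the numbers $g(s)$ would descend strictly, since $g$ is injective. For the second sum, the inputs would descend strictly. Hence, $\Phi$ is Noetherian. Each coefficient of $\Phi(f)$ is computed from at most one coefficient of~$f$. Thus, $\Phi(f)$ exists in~$\rca$ and $\Phi$ is a continuous contraction.

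Either assumption now yields a fixed point~$f$. Fix a number~$j$. The coefficient $f(x(j,s))$ equals $1+f(x(j,s+1))$ if $g(s)=j$, and it equals $f(x(j,s+1))$ otherwise. Since $(x(j,s))_{s\in\n}$ descends, these coefficients are eventually zero. Therefore, $j$ lies in the range of~$g$ if and only if $f(x(j,0))=1$.
\end{proof}

\section{Noetherian operators}\label{sec:noetherian}

We will use the argument of Nash-Williams three times, always in the following form.

\begin{lemma}\label{lem:mbs}
The system~$\pica$ proves the following. Let $Z$ be a partial order with a well-founded relation~$\prec$ such that $x\prec y$ implies $x<y$. If $Z$ is no well partial order, then it contains a bad sequence $(m_i)_{i\in\n}$ such that
\[
A:=\{x\in Z\mid x\prec m_i\text{ for some }i\}
\]
is a well partial order.
\end{lemma}
\begin{proof}
We form the set of finite sequences that extend to infinite bad sequences. Recursively, let $m_i$ be $\prec$-minimal such that $\langle m_0,\dots,m_i\rangle$ lies in this set. Assume that $(a_l)_{l\in\n}$ is bad in~$A$ and pick indices $h(l)$ with $a_l\prec m_{h(l)}$. After discarding finitely many members, we have $h(0)\leq h(l)$ for all~$l$. Then,
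\[
m_0,\dots,m_{h(0)-1},a_0,a_1,\dots
\]
is bad, since $m_i\leq a_l$ for $i<h(0)$ would give $m_i<m_{h(l)}$ with $i<h(l)$. This contradicts the choice of $m_{h(0)}$.
\end{proof}

Let $\Phi$ be a strictly extensive Noetherian operator from $M+N$ to~$M$. A \emph{$\Phi$-tree} is a finite ordered tree that is labeled by terms in the following way: A vertex with label~$e$ has one child for each index~$j$ with $e_j\in M$, and the label of this child has output~$e_j$. The output of a $\Phi$-tree is that of its root. A $\Phi$-tree lies \emph{over} $B\subseteq N$ if $B$ contains all inputs from~$N$ that occur in its labels. We write $O_B\subseteq M$ for the set of outputs of $\Phi$-trees over~$B$.

\begin{lemma}\label{lem:trees}
The system~$\aca$ proves the following. If $O_B$ is a well partial order for each well partial order $B\subseteq N$, then the implicit function theorem holds for~$\Phi$.
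\end{lemma}
\begin{proof}
The terms of $\Psi$ are the $\Phi$-trees. The coefficient of a tree is the product of the coefficients of its labels. Its inputs are all inputs from~$N$ of its labels, listed with multiplicities.

Fix a well partial order $B\subseteq N$. We claim that each $m\in O_B$ is the output of only finitely many trees over~$B$. Otherwise, let $m$ be a minimal counterexample. The roots of the trees in question have output~$m$ and inputs in the well partial order $O_B+B$. So there are only finitely many such roots. Their inputs from~$M$ lie strictly below~$m$, which leaves finitely many choices for the immediate subtrees. This proves the claim. Consequently, any sequence of distinct trees over~$B$ has a subsequence with distinct outputs. As $O_B$ is a well partial order, $\Psi$ is Noetherian.

Given $g\in k[[N]]$, we put $B:=\supp g$ and group the trees over~$B$ according to their roots. By the claim, each coefficient involves only finitely many trees, and distributivity yields $\Psi(g)=\Phi(\Psi(g),g)$. If there were two solutions, then they would differ at a minimal exponent~$m$. This is impossible, since $\Phi(f,g)(m)$ depends only on $g$ and on the coefficients of~$f$ below~$m$.
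\end{proof}

\begin{proposition}\label{prop:ift}
The system~$\pica$ proves the implicit function theorem.
\end{proposition}
\begin{proof}
We verify the hypothesis of Lemma~\ref{lem:trees}. For each $m\in O_B$, fix a tree over~$B$ of least height with output~$m$, and let $e(m)$ be the label of its root. Write $x\prec m$ if $x\in M$ is an input of~$e(m)$. This relation on~$O_B$ decreases the least height and is, thus, well founded. If $O_B$ is no well partial order, then we obtain $(m_i)_{i\in\n}$ and~$A$ from Lemma~\ref{lem:mbs}. The terms $e(m_i)$ are distinct and have inputs in the well partial order $A+B$. Since $\Phi$ is Noetherian, their outputs $m_i$ cannot form a bad sequence.
\end{proof}

For the reversal, we realize $\vartheta(D)$ as the support of a fixed point.

\begin{proposition}\label{prop:dilator}
The system~$\aca$ proves the following. For each dilator~$D$, there is a strictly extensive Noetherian operator~$\Phi_D$ on~$\hahn$ that can only have a fixed point if $\vartheta(D)$ is a well order. If all supports of~$D$ have at most $d$ elements, then $\Phi_D$ has degree at most~$d$.
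\end{proposition}
\begin{proof}
We identify $Y:=\vartheta(D)$ with a suborder of~$\q$ and set
\[
\Phi_D(f):=\sum_{\sigma\in D(Y)}\Big(\prod_{y\in\supp(\sigma)}f(y)\Big)\,t^{\vartheta(\sigma)}.
\]
This operator is strictly extensive by~($\vartheta$1), and the claim about its degree is clear.

Consider a well order $A\subseteq Y$ and distinct elements $\sigma_0,\sigma_1,\ldots\in D(Y)$ with supports in~$A$. They lie in the image of the well order~$D(A)$. Let $a_i$ be the maximum of $\supp(\sigma_i)$, or a new least element if this support is empty. The product of two well orders is a well partial order. Hence, there are $i<j$ with $\sigma_i<\sigma_j$ and $a_i\leq a_j$. By~($\vartheta$1), each $y\in\supp(\sigma_i)$ satisfies $y\leq a_j<\vartheta(\sigma_j)$. Now, ($\vartheta$2) gives $\vartheta(\sigma_i)<\vartheta(\sigma_j)$. Thus, $\Phi_D$ is Noetherian.

Since $\vartheta$ is injective, any fixed point~$f$ satisfies $f(\vartheta(\sigma))=\prod_{y\in\supp(\sigma)}f(y)$. By induction on terms, we get $f(y)=1$ for all $y\in Y$. So $Y$ is contained in the well order $\supp f$.
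\end{proof}

\begin{remark}\label{rem:ukt}
If partial orders are allowed as exponents, the same formula exhibits the uniform Kruskal theorem as an instance of the implicit function theorem. Let $W$ be a normal \textsf{WPO}-dilator and let $\kappa\colon W(M)\to M$ be its Kruskal fixed point of finite terms (cf.~\cite[Section~3]{FRW}). We take one term for each $\sigma\in W(M)$, with inputs $\supp(\sigma)$ and output $\kappa(\sigma)$. The resulting operator is strictly extensive. It is Noetherian because $W$ preserves well partial orders and $\kappa$ is injective and order preserving. The support of any fixed point is all of~$M$.
\end{remark}

\section{Equations of bounded degree}\label{sec:degree}

We begin with the precise statement of Theorem~\ref{thm:degree}~a).

\begin{definition}
For partial orders $Z_0,\dots,Z_d$, let $T(Z_d,\dots,Z_0)$ consist of the finite trees $z(a_1,\dots,a_r)$ with $r\leq d$, a label $z\in Z_r$, and previously constructed trees~$a_j$. We have $a=z(a_1,\dots,a_r)\leq z'(b_1,\dots,b_p)$ if and only if
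\begin{enumerate}[label=\roman*)]
\item $r=p$ and $z\leq z'$ and $a_j\leq b_j$ for all~$j$, or
\item $a\leq b_j$ for some~$j$.
\end{enumerate}
\emph{Kruskal's theorem for labeled trees with branching at most~$d$} says that $T(X,\dots,X)$, with $d+1$ arguments, is a well partial order for every well partial order~$X$.
\end{definition}

We get an equivalent statement if a vertex may be mapped to one with more children, since the number of children can be recorded in the label.

\begin{lemma}\label{lem:kruskal_fp}
The system~$\aca$ proves that a) implies~b) in Theorem~\ref{thm:degree}.
\end{lemma}
\begin{proof}
Let $\Phi$ be as in~b). For terms $e$ and $e'$, we write $e\succ e'$ if we have $|e|=|e'|$ and $e_j\leq e'_j$ for all~$j$, but $e^+>e'^+$. The inputs along an infinite $\succ$-descending sequence would form at most $d$ weakly ascending sequences and, hence, a well order. As $\Phi$ is Noetherian, no such sequence exists. So the Kleene-Brouwer order~$\alpha$ on the tree of finite $\succ$-descending sequences is a well order. Let $\rho(e)\in\alpha$ be the least sequence that ends with~$e$. Then, $e\succ e'$ implies $\rho(e')\leq\rho(e)*\langle e'\rangle<\rho(e)$.

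Applying $\rho$ to all labels turns each $\Phi$-tree~$S$ into an element $\rho(S)$ of $T(\alpha,\dots,\alpha)$. Let $S$ and $S'$ have root labels $e$ and $e'$. We show by induction that $\rho(S)\leq\rho(S')$ implies $e^+\leq e'^+$. In case~ii), we have $e^+\leq e'_j<e'^+$ for some~$j$. In case~i), we have $e_j\leq e'_j$ for all~$j$, while $\rho(e)\leq\rho(e')$ excludes $e\succ e'$.

By~a), the outputs of $\Phi$-trees therefore form a well order. We conclude with Lemma~\ref{lem:trees} for $N=\emptyset$.
\end{proof}

The next lemma is proved by reification. This method goes back to Higman's original argument and to \cite{Schmidt,SS,RW}. A presentation with types as below is used in~\cite[Section~6]{FreundReification}. We give the details because we need the exact arity.

\begin{lemma}\label{lem:reification}
For $d\geq2$, the system~$\aca$ proves the following. Assume that $\vartheta(D)$ is a well order for all dilators of the form $D(Z)=1+\alpha\times Z^d$, ordered lexicographically, where $\alpha$ is a well order. Then, Theorem~\ref{thm:degree}~a) holds.
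\end{lemma}
\begin{proof}
Let $X$ be a well partial order and let $K$ be the Kleene-Brouwer order on its tree of finite bad sequences. This is a well order. We generate \emph{types} as follows: For $s\in K$, there is a type $[s]$, which denotes $\{x\in X\mid s*\langle x\rangle\text{ is bad}\}$. From given types, we may form $\sigma+\tau$ and $\sigma\times\tau$ and $T([s],\tau_{d-1},\dots,\tau_0)$. Each type denotes a partial order, for which we use the same symbol.

For each type $\tau$ and element $a\in\tau$, we define a type $\tau^a$ and a quasi embedding
\[
h_a\colon\{b\in\tau\mid a\nleq b\}\to\tau^a
\]
by recursion on the size of~$a$. First, we set
\begin{gather*}
[s]^x:=[s*\langle x\rangle],\qquad(\sigma\times\tau)^{(a,b)}:=\sigma^a\times\tau+\sigma\times\tau^b,\\
(\sigma+\tau)^{(0,a)}:=\sigma^a+\tau,\qquad(\sigma+\tau)^{(1,a)}:=\sigma+\tau^a.
\end{gather*}
The quasi embedding for the product sends $(a',b')$ to $(h_a(a'),b')$ in the left summand if $a\nleq a'$, and to $(a',h_b(b'))$ in the right summand otherwise. In the other cases, it is the evident map.

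Now, let $\tau=T(\tau_d,\dots,\tau_0)$ and $a=z(a_1,\dots,a_r)$. We obtain $\tau^a$ from~$\tau$ by replacing $\tau_r$ with $(\tau_r)^z$ and, if $r>0$, by replacing $\tau_{r-1}$ with
\[
\tau_{r-1}+\tau_r\times(\tau^{a_1}+\dots+\tau^{a_r}).
\]
Consider $b=y(b_1,\dots,b_p)$ with $a\nleq b$. We have $a\nleq b_i$ for all~$i$, so that $h_a(b)$ can be defined by a side recursion:
\begin{enumerate}[label=\arabic*)]
\item If $p\neq r$, then $h_a(b):=y(h_a(b_1),\dots,h_a(b_p))$. For $p=r-1$, we place $y$ in the left summand.
\item If $p=r$ and $z\nleq y$, then $h_a(b):=h_z(y)(h_a(b_1),\dots,h_a(b_r))$.
\item If $p=r$ and $z\leq y$, then there is a least~$j$ with $a_j\nleq b_j$. The root of $h_a(b)$ gets the label $(y,h_{a_j}(b_j))$, with the second component in the $j$-th summand. Its immediate subtrees are the $h_a(b_i)$ for $i\neq j$.
\end{enumerate}
We show by induction that $h_a(b)\leq h_a(c)$ implies $b\leq c$. If the inequality holds by clause~ii), then $h_a(b)\leq h_a(c_i)$ holds for an immediate subtree $c_i$ of~$c$, which gives $b\leq c_i\leq c$. If it holds by clause~i), then the two roots have the same number of children and their labels lie in the same summand. So $b$ and~$c$ fall under the same case, with the same~$j$ in case~3). Since $h_z$ and $h_{a_j}$ are quasi embeddings, the induction hypothesis yields $b\leq c$ by clause~i).

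Next, we measure types. Let $\alpha$ consist of a copy of~$K$, followed by two elements $\oplus<\otimes$, followed by a second copy $\{\bar s\mid s\in K\}$. For $D(Z)=1+\alpha\times Z^d$, let $0\in\vartheta(D)$ be the collapse of the least element. By~($\vartheta$2), it is the minimum of $\vartheta(D)$. We write $\langle\xi;y_1,\dots,y_d\rangle$ for $\vartheta(\xi,y_1,\dots,y_d)$ and fill missing arguments with~$0$. Define
\begin{gather*}
o([s]):=\langle s;\rangle,\qquad o(T([s],\tau_{d-1},\dots,\tau_0)):=\langle\bar s;o(\tau_{d-1}),\dots,o(\tau_0)\rangle,\\
o(\sigma+\tau):=\langle\oplus;o(\sigma),o(\tau)\rangle,\qquad o(\sigma\times\tau):=\langle\otimes;o(\sigma),o(\tau)\rangle.
\end{gather*}
We prove $o(\tau^a)<o(\tau)$ by induction on the size of~$a$. By ($\vartheta$1) and~($\vartheta$2), a term $\langle\xi;y_1,\dots,y_d\rangle$ decreases if we decrease one of its entries. This settles the cases of $[s]$ and of sums. It also shows that both summands of $(\sigma\times\tau)^{(a,b)}$ have values below $o(\sigma\times\tau)$, so that ($\vartheta$2) and $\oplus<\otimes$ settle the case of products.

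For $\tau=T(\tau_d,\dots,\tau_0)$, call a type \emph{small} if its value lies below $o(\tau)$. The types $\tau_i$ with $i<d$ are small by~($\vartheta$1). By~($\vartheta$2), the type $\tau_d=[s]$ is small and small types are closed under sums and products. Together with the induction hypothesis, this shows that all arguments of $\tau^a$ are small. Moreover, the tuple that defines $o(\tau^a)$ is lexicographically smaller than the one for $o(\tau)$, as the first change is the one from $\tau_r$ to $(\tau_r)^z$. Now, ($\vartheta$2) yields the claim.

Finally, a bad sequence $b_0,b_1,\dots$ in a type~$\tau$ gives rise to the bad sequence $h_{b_0}(b_1),h_{b_0}(b_2),\dots$ in $\tau^{b_0}$. All constructions are primitive recursive in the given data. By iterating this step, we turn any bad sequence in $T([\langle\rangle],\dots,[\langle\rangle])=T(X,\dots,X)$ into a descending sequence in~$\vartheta(D)$.
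\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
For $d=1$, the order $T(X,X)$ is isomorphic to $X^*\times X$, where $X^*$ carries Higman's order on finite sequences. Higman's lemma is equivalent to arithmetical comprehension (cf.~\cite[Theorem~3]{Clote}). Hence, the same holds for statement~a) with $d=1$. Together with Lemma~\ref{lem:aca}, we see that each of a) and~b) implies arithmetical comprehension, for any~$d$. Now, a) implies~b) by Lemma~\ref{lem:kruskal_fp}. The converse is already established for $d=1$. For $d\geq2$, it follows from Proposition~\ref{prop:dilator} and Lemma~\ref{lem:reification}.
\end{proof}

\section{Constructing fixed points of contractions}\label{sec:upper}

In this section, we fix a partial order~$M$ and a contraction~$F$ of~$k[[M]]$ of class~$n$. For a function $f\colon M\to k$, let $\down f$ be the set of all $x\in M$ with $x\leq m$ for some $m\in\supp f$.

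\begin{definition}
A series $f\in k[[M]]$ is an \emph{approximation} if $F(f)$ and $f$ agree on~$\down f$. In this case, $Q_f$ denotes the set of minimal elements of $\supp(F(f)-f)$, and we put
\[
f':=f+\sum_{q\in Q_f}F(f)(q)\,t^q.
\]
\end{definition}

The set $Q_f$ is a finite antichain and disjoint from $\down f$. It is contained in $\supp f'$, and it is empty precisely if $f$ is a fixed point. For linear~$M$, the next lemma is the usual transfinite construction. In general, the limit step needs a minimal bad sequence.

\begin{lemma}\label{lem:approx}
The system~$\pica$ proves the following:
\begin{enumerate}[label=\alph*)]
\item If $f$ is an approximation, then so is~$f'$.
\item Any two approximations $f$ and $g$ agree on $\down f\cap\down g$.
\item Let $(f_j)$ be a countable family of approximations. Its \emph{union}, i.e.~the function that agrees with $f_j$ on $\supp f_j$ for each~$j$ and vanishes elsewhere, is an approximation.
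\end{enumerate}
\end{lemma}
\begin{proof}
For~a), let $x\in\down f'$. Then, $x$ lies in $\down f$ or satisfies $x\leq q$ for some $q\in Q_f$. In both cases, no element of $Q_f$ lies strictly below~$x$. Thus, $F(f')(x)=F(f)(x)$. The latter equals $f'(x)$ by definition if $x\in Q_f$. Otherwise, it equals $f(x)=f'(x)$, because $f$ is an approximation or because $q$ is minimal.

For~b), assume that $m$ is minimal among the points of $\down f\cap\down g$ at which $f$ and~$g$ differ. Then, they agree below~$m$, which gives $f(m)=F(f)(m)=F(g)(m)=g(m)$.

For~c), we learn from~b) that the union~$f$ is well defined and agrees with $f_j$ on all of $\down f_j$. In particular, $<$ is well founded on $\supp f$. Assume that $\supp f$ is no well partial order and apply Lemma~\ref{lem:mbs} with $<$ in place of~$\prec$. We obtain a bad sequence $(m_i)_{i\in\n}$ and a well partial order~$A$. Let $g\in k[[M]]$ agree with $f$ on~$A$ and vanish elsewhere. If $m_i$ lies in $\supp f_j$, then $g$ and $f_j$ agree below~$m_i$, so that
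\[
F(g)(m_i)=F(f_j)(m_i)=f_j(m_i)\neq0.
\]
Hence, the support of $F(g)$ contains a bad sequence, which is impossible. We conclude $f\in k[[M]]$. For $x\in\down f_j$, we now get $F(f)(x)=F(f_j)(x)=f_j(x)=f(x)$.
\end{proof}

\begin{lemma}\label{lem:id_pica}
The system~$\rca$ proves that the principle of $\Pi^0_1$-inductive definitions implies $\Pi^1_1$-comprehension.
\end{lemma}
\begin{proof}
Given nonempty trees $T_j\subseteq\n^*$ for $j\in\n$, let $\theta((j,s),X)$ say that $X$ contains $(j,s')$ for all children $s'\in T_j$ of~$s$. Let $I$ be the union of a closed iteration. If $(j,\langle\rangle)\in I$, then a path through $T_j$ would give a descending sequence of stages. If $(j,s)\notin I$, then $(j,s')\notin I$ holds for some child $s'\in T_j$. So $T_j$ has a path if and only if $(j,\langle\rangle)\notin I$. This suffices by \cite[Lemma~VI.1.1]{SimpsonBook}.
\end{proof}

\begin{proposition}\label{prop:id_fp}
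The system~$\rca$ together with the principle of $\Pi^0_{n+1}$-inductive definitions proves that $F$ has a fixed point.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:id_pica}, we may use $\Pi^1_1$-comprehension. Say that $X\subseteq M\times k$ \emph{represents}~$f$ if it consists of the pairs $(m,0)$ and $(m,f(m))$ for $m\in\supp f$. In this case, the graph of $f$ has a quantifier-free definition from~$X$. Let $\varphi$ define~$F$. We take $\theta((q,c),X)$ to be the conjunction of the following $\Pi^0_{n+1}$-formulas, in which $f$ is replaced with its definition from~$X$:
\begin{gather*}
\forall x<q\ \forall b\,(\varphi(f,x,b)\to f(x)=b),\qquad\forall b\,(\varphi(f,q,b)\to f(q)\neq b),\\
c=0\ \lor\ \forall b\,(\varphi(f,q,b)\to b=c).
\end{gather*}
If $X$ represents an approximation~$f$, then the first two formulas express $q\in Q_f$. Hence, $\Theta(X)$ represents~$f'$.

Let $(I_\beta)_{\beta\in\alpha}$ be a closed iteration. The set of all $\beta$ such that $I_\beta$ represents an approximation exists by $\Pi^1_1$-comprehension. By Lemma~\ref{lem:approx} and transfinite induction, it is all of~$\alpha$. By the same lemma, the union of the iteration represents an approximation~$f$. As the iteration is closed, we have $f'=f$. Thus, $Q_f$ is empty.
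\end{proof}

For continuous maps, $\Pi^1_1$-comprehension is enough. The reason is that being an approximation, which looks like a $\Pi^1_1$-property, is then also~$\Sigma^1_1$.

\begin{proposition}\label{prop:continuous}
The system~$\pica$ proves that $F$ has a fixed point if it is continuous.
\end{proposition}
\begin{proof}
By the normal form theorem for $\Sigma^0_1$-formulas (cf.~\cite[Theorem~II.2.7]{SimpsonBook}), there is a set~$C$ of triples $(\pi,m,c)$, where $\pi$ is a finite partial function from $M$ to~$k$, with the following property: For $f\in k[[M]]$, we have $F(f)(m)=c$ if and only if $(\pi,m,c)\in C$ holds for some $\pi\subseteq f$. For $(\pi,m,c)\in C$, we call the restriction of $\pi$ to $\{x\mid x<m\}$ a \emph{certificate} for $(m,c)$. If $f\in k[[M]]$ extends this certificate, then we can make it extend~$\pi$ by changing finitely many coefficients, none of them below~$m$. Since $F$ is a contraction, $F(f)(m)=c$ therefore holds if and only if $f$ extends some certificate for $(m,c)$.

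We claim that an arbitrary function $f\colon M\to k$ is an approximation if and only if there are
\begin{enumerate}[label=\roman*)]
\item a certificate $\pi_m\subseteq f$ for $(m,f(m))$, for each $m\in\down f$, and
\item a function $h\colon\supp f\to\n$ such that $x\prec m$ implies $h(x)<h(m)$.
\end{enumerate}
Here, $x\prec m$ means that $x$ and $m$ lie in $\supp f$ and that $x$ is in the domain of~$\pi_m$.

If $f$ is an approximation, then certificates as in~i) exist. The relation $\prec$ is well founded and finitely branching. By K\H{o}nig's lemma, we can let $h(m)$ be the greatest length of a $\prec$-descending sequence that begins with~$m$.

Conversely, assume i) and~ii). It suffices to show that $\supp f$ is a well partial order. Otherwise, Lemma~\ref{lem:mbs} yields a bad sequence $(m_i)_{i\in\n}$ and a well partial order~$A$. Let $g\in k[[M]]$ agree with $f$ on~$A$ and vanish elsewhere. This series extends each $\pi_{m_i}$. So we have $F(g)(m_i)=f(m_i)\neq0$ for all~$i$, which is impossible. The claim is proved.

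By $\Sigma^1_1$-comprehension, we can now form the set of all~$m$ that lie in the support of some approximation. By $\Sigma^1_1$-choice (cf.~\cite[Theorem~V.8.3]{SimpsonBook}), we pick such an approximation for each of these~$m$. The union~$f$ of this family is an approximation by Lemma~\ref{lem:approx}, and so is~$f'$. We get $Q_f\subseteq\supp f'\subseteq\supp f$. As $Q_f$ is disjoint from $\down f$, it must be empty.
\end{proof}

\section{Deriving inductive definitions}\label{sec:lower}

We want to record an iteration of~$\Theta$ in the support of a series. There are two obstacles. First, a contraction must produce a well-ordered support on \emph{every} argument, including those that record nothing meaningful. Secondly, a map of class~$n$ cannot decide the $\Pi^0_{n+1}$-formula~$\theta$.

The next lemma removes the first obstacle and lets us use $\Sigma^0_{n+1}$-conditions. Consider a linear order~$L$ and a formula $G(A,p)$. We think of $G$ as a rule that says whether $p\in L$ should belong to $A\subseteq L$, given the set $A_{<p}:=\{p'\in A\mid p'<p\}$. The set of \emph{errors} of~$A$ is
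\[
\err_G(A):=\{p\in L\mid\neg\,(p\in A\leftrightarrow G(A_{<p},p))\}.
\]

\begin{lemma}\label{lem:errors}
The system~$\aca$ proves that Theorem~\ref{thm:baire}~c) implies the following. For any linear order~$L$ and any $\Sigma^0_{n+1}$-formula~$G$, there is a well-ordered set $A\subseteq L$ such that $\err_G(A)$ has no least element.
\end{lemma}
Of course, the conclusion includes the possibility that there is no error at all.
\begin{proof}
We first treat the case where $G$ is also equivalent to a $\Pi^0_{n+1}$-formula. Identify $L$ with a suborder of~$\q$ and write $\#p\in\n$ for the code of~$p$. Assume that every well-ordered $A\subseteq L$ has a least error. Given $f\in\hahn$, we put $A:=L\cap\supp f$ and let $F(f)$ be the sum of all $t^p$ with $p\in L$ such that
\begin{enumerate}[label=\roman*)]
\item $G(A_{<p},p)$ holds and
\item no $p'<p$ with $\#p'<\#p$ is an error of~$A$.
\end{enumerate}
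These conditions are $\Delta^0_{n+1}$ and depend only on $A_{<p}$. Let $p_0$ be the least error of~$A$. Below~$p_0$, the support of $F(f)$ coincides with~$A$. Above~$p_0$, it is finite by~ii). So $F$ is a contraction of $\hahn$ of class~$n$. But $p_0$ lies in exactly one of $\supp f$ and $\supp F(f)$. Hence, $F$ has no fixed point, against the assumption.

In general, we write $G(A,p)$ as $\exists w\,G_0(A,p,w)$ with a $\Pi^0_n$-formula~$G_0$. Let $L'$ result from~$L$ by replacing each~$p$ with a descending \emph{block}
\[
\cdots<(p,2)<(p,1)<(p,0).
\]
For $B\subseteq L'$, put $A:=\{p\mid(p,0)\in B\}$. Let $G'(B,(p,w))$ say that $(p,w+1)\in B$ or that $w$ is the least number with $G_0(A_{<p},p,w)$. This rule is $\Delta^0_{n+1}$ and refers only to $B_{<(p,w)}$. By the first case, some well-ordered set~$B$ has no least error for~$G'$. The corresponding set~$A$ is well ordered. Assume that it has a least error $p_0$ for~$G$.

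Since $B$ is well ordered, it meets each block in a finite set. So each block contains only finitely many errors of~$B$. If the block of~$p$ contains none, then $(p,0)\in B$ holds if and only if a witness~$w$ exists, so that $p$ is no error of~$A$. Thus, the block of~$p_0$ contains an error of~$B$.

If the block of some $p<p_0$ is disjoint from~$B$, then we have $p\notin A$. As $p$ is no error of~$A$, there is no witness, and the block contains no error of~$B$. Hence, each block below that of~$p_0$ that contains an error must meet~$B$. The blocks that meet~$B$ are well ordered. We conclude that $B$ has a least error, which is a contradiction.
\end{proof}

For the second obstacle, we use that the stages of an iteration increase lexicographically. We identify subsets of~$\n$ with infinite binary sequences and write $X\res j$ for the initial segment of length~$j$. Finite binary sequences are called \emph{nodes}. We order nodes and sets together, by appending the digit $\frac12$ to each node and comparing lexicographically. Then, $X\subseteq Y$ implies $X\leq Y$. Moreover, we have $X\res j<X$ for $j\in X$. For $j\notin X$, we have $X<X\res j$ as well as $X\res i<X\res j$ for all $i>j$.

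Fix a $\Pi^0_{n+1}$-formula~$\theta$. If $\Theta(X)\neq X$, then we put
\[
\nu(X):=X\res m\quad\text{for }m=\min(\Theta(X)\setminus X).
\]
This node satisfies
\begin{equation}\label{eq:between}
X<\nu(X)<\Theta(X).
\end{equation}
The step from $X$ to $\Theta(X)$ will be recorded at $\nu(X)$. Call a node a \emph{candidate} for~$X$ if it has the form $X\res j$, where $j\notin X$ and no $i<j$ lies in $\Theta(X)\setminus X$. Being a candidate is a $\Sigma^0_{n+1}$-property, and
\begin{equation}\label{eq:least}
\text{if $\Theta(X)\neq X$, then $\nu(X)$ is the least candidate for~$X$.}
\end{equation}
Our rule will ask for all candidates. It does not have to recognize the right one, because only the least error matters.

\begin{proposition}\label{prop:fp_id}
The system~$\aca$ proves that c) implies~a) in Theorem~\ref{thm:baire}.
\end{proposition}
\begin{proof}
Let $L$ result from the order of nodes by replacing each node~$\sigma$ with an ascending \emph{block}
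\[
(\sigma,\star)<(\sigma,0)<(\sigma,1)<\cdots.
\]
Given $A\subseteq L$, the \emph{record} at~$\sigma$ is the set $R_\sigma:=\{i\in\n\mid(\sigma,i)\notin A\}$. For each node~$\rho$, we define $X_\rho\subseteq\n$ by recursion on~$i$: We have $i\in X_\rho$ if and only if there is some $j\leq i$ such that $\sigma:=X_\rho\res j$ satisfies
\[
\sigma<\rho\quad\text{and}\quad(\sigma,\star)\in A\quad\text{and}\quad i\in R_\sigma.
\]
This set is primitive recursive in the part of~$A$ below the block of~$\rho$, uniformly in~$\rho$. Therefore, the following rule is $\Sigma^0_{n+1}$, and $G(A,p)$ refers only to $A_{<p}$:
\begin{align*}
G(A,(\rho,\star))\quad&:\Leftrightarrow\quad\rho\text{ is a candidate for }X_\rho,\\
G(A,(\rho,i))\quad&:\Leftrightarrow\quad(\rho,\star)\in A\text{ and }i\notin\Theta(X_\rho).
\end{align*}
By Lemma~\ref{lem:errors}, we can fix a well-ordered $A\subseteq L$ that has no least error.

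Let $S$ be the well-ordered set of nodes whose blocks meet~$A$. For each node~$\rho$, we put
\[
S_\rho:=\{\sigma\in S\mid\sigma<\rho\}\quad\text{and}\quad U_\rho:=\bigcup\{R_\sigma\mid\sigma\in S_\rho\}.
\]
Call $\sigma\in S$ \emph{correct} if
\[
R_\sigma=\Theta(U_\sigma)\neq U_\sigma\quad\text{and}\quad\sigma=\nu(U_\sigma)\quad\text{and}\quad(\sigma,\star)\in A.
\]
Let $J$ be the longest initial segment of~$S$ that consists of correct nodes. Then, $(R_\sigma)_{\sigma\in J}$ is an iteration of~$\Theta$. We will show that it is closed.

First, we claim that $S_\rho\subseteq J$ implies $X_\rho=U_\rho$. Assume inductively that both sets agree below~$i$. If $i\in X_\rho$, then $i\in R_\sigma$ holds for some $\sigma\in S_\rho$, so that $i\in U_\rho$. Conversely, let $i\in U_\rho$ and consider the finite nonempty set $E:=U_\rho\cap\{0,\dots,i\}$. The records along~$S_\rho$ form a chain with union~$U_\rho$. So there is a least $\sigma\in S_\rho$ with $E\subseteq R_\sigma$, and we have $E\not\subseteq U_\sigma$. Thus, $j:=\min(R_\sigma\setminus U_\sigma)$ is at most~$i$. Since $\sigma$ is correct, we get
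\[
\sigma=U_\sigma\res j=R_\sigma\res j=U_\rho\res j=X_\rho\res j.
\]
This node witnesses $i\in X_\rho$, which proves the claim.

Now, assume that the union~$U$ of our iteration satisfies $\Theta(U)\neq U$. Let $\rho^*$ be the least element of $\{\nu(U)\}\cup(S\setminus J)$. By~\eqref{eq:between}, each $\sigma\in J$ satisfies $\sigma<R_\sigma\leq U<\nu(U)$. Hence, we have $S_{\rho^*}=J$ and $U_{\rho^*}=U$.

Consider any node $\rho\leq\rho^*$. We have $S_\rho\subseteq J$ and, thus, $X_\rho=U_\rho$. If $S_\rho\neq J$, then $\nu(U_\rho)$ is the least element of $J\setminus S_\rho$, since this element is correct. If $S_\rho=J$, then $\nu(U_\rho)=\nu(U)\geq\rho^*$. In both cases, $\nu(U_\rho)$ is defined and $\rho\leq\nu(U_\rho)$. By~\eqref{eq:least}, the node $\rho$ is a candidate for~$X_\rho$ precisely if $\rho=\nu(U_\rho)$. In view of the definition of~$G$, the block of~$\rho$ is therefore free of errors if and only if
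\begin{enumerate}[label=\roman*)]
\item $\rho\in S$ and $\rho$ is correct, or
\item $\rho\notin S$ and $\rho\neq\nu(U_\rho)$.
\end{enumerate}
Let $\rho<\rho^*$. If $\rho\in S$, then $\rho\in J$ and i) holds. Otherwise, ii) holds, because $\nu(U_\rho)$ lies in~$J$ or is at least~$\rho^*$. For $\rho^*$ itself, both conditions fail: If $\rho^*\in S$, then it is the least element of $S\setminus J$ and hence not correct. If $\rho^*\notin S$, then it equals $\nu(U)=\nu(U_{\rho^*})$.

So the block of $\rho^*$ is the first one that contains an error. As this block is well ordered, $A$ has a least error. This contradicts the choice of~$A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:baire}]
By Proposition~\ref{prop:id_fp}, statement~a) implies~b), of which c) is a special case. Continuous maps have class~$n$. Hence, c) yields arithmetical comprehension by Lemma~\ref{lem:aca}, and then a) by Proposition~\ref{prop:fp_id}.
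\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The equivalence of a) and~b) is the result of \cite{FRW,Uftring} that was quoted in the introduction. By Proposition~\ref{prop:ift}, a) implies~c). We obtain d) from~c) by taking $M=\q$ and $N=\emptyset$. From~d), we get arithmetical comprehension by Lemma~\ref{lem:aca}, and then a) by Proposition~\ref{prop:dilator} and Theorem~\ref{thm:bh}. Finally, a) implies~e) by Proposition~\ref{prop:continuous}, while e) implies~a) by Theorem~\ref{thm:baire} for $n=0$ and Lemma~\ref{lem:id_pica}.
\end{proof}

\section{Reflecting ordinals and isometries}\label{sec:cor}

The \emph{closure ordinal} of~$\Theta$ is the least length of a closed iteration. An ordinal~$\kappa$ is \emph{$\Pi_m$-reflecting} if each $\Pi_m$-sentence with parameters that holds in the level~$L_\kappa$ of the constructible hierarchy already holds in a smaller level. We write $\pi_m$ for the least such ordinal. We use the following results of Richter and Aczel (cf.~\cite{RA}), which hold for all $n\geq0$:
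\begin{enumerate}[label=\roman*)]
\item The closure ordinals for $\Pi^0_{n+1}$-formulas without set parameters have supremum~$\pi_{n+2}$.
\item If $\kappa$ is $\Pi_{n+2}$-reflecting, then it is admissible and bounds the closure ordinals for all $\Pi^0_{n+1}$-formulas with parameters in~$L_\kappa$.
\item The ordinal $\pi_{n+3}$ is a limit of $\Pi_{n+2}$-reflecting ordinals, and $\pi_3$ exceeds the least recursively Mahlo ordinal.
\end{enumerate}

\begin{proof}[Proof of Corollary~\ref{cor:separation}]
If $\lambda$ is a limit of admissible ordinals, then the subsets of~$\n$ in~$L_\lambda$ form a $\beta$-model $\mathcal M_\lambda$ of~$\pica$ whose well orders have order type below~$\lambda$. A closed iteration in the sense of a $\beta$-model is a true closed iteration. By~i), the principle of $\Pi^0_{n+1}$-inductive definitions thus fails in~$\mathcal M_\lambda$ whenever $\lambda<\pi_{n+2}$.

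For the least recursively Mahlo ordinal~$\mu$, the structure $L_\mu$ satisfies~$\kpm$ and $\mathcal M_\mu$ satisfies~$\dbi$. We have $\mu<\pi_3$ by~iii). By Theorem~\ref{thm:baire}, the fixed point theorem for class~$1$ fails in these models.

Now, let $\lambda$ be the supremum of the first $\omega$ many $\Pi_{n+2}$-reflecting ordinals. Since $\pi_{n+3}$ is admissible, iii) gives $\lambda<\pi_{n+3}$. So the fixed point theorem for class~$n+1$ fails in~$\mathcal M_\lambda$. On the other hand, any finitely many parameters from~$\mathcal M_\lambda$ lie in $L_\kappa$ for a $\Pi_{n+2}$-reflecting $\kappa<\lambda$. By~ii), each $\Pi^0_{n+1}$-formula with these parameters has a closed iteration that is definable over~$L_\kappa$. If we keep only the stages that add an element and index each of them by its least new element, then we obtain a closed iteration in~$\mathcal M_\lambda$. Hence, this model satisfies the fixed point theorem for class~$n$.
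\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:isometry}]
An isometry is a map $H$ with $v(H(f)-H(g))=v(f-g)$ for all $f\neq g$. Over~$\mathbb F_2$, two series with the same valuation have the same leading term. So for any series~$y$, the map $f\mapsto f-H(f)+y$ is a contraction of the same class as~$H$. Its fixed points are the preimages of~$y$. Conversely, if $F$ is a contraction, then $f\mapsto f-F(f)$ is an isometry of the same class, and any preimage of~$0$ is a fixed point of~$F$. The corollary now follows from Theorems~\ref{thm:main} and~\ref{thm:baire}.
\end{proof}

\end{document}
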